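\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof for Boussinesq temperature patches]
{A short proof of the global regularity of temperature patches for the 2D Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}
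\keywords{Boussinesq system, temperature patches, Lagrangian variables, Oseen kernel,
infinite Prandtl number limit.}
\subjclass[2020]{Primary 76D03, 35Q35, 35Q86}

\begin{abstract}
Lazar, Xue and Yang showed that temperature patches of the 2D non-diffusive Boussinesq system with
subcritical dissipation keep their $C^{k+\gamma}$ boundary regularity for all time. We give a short,
self-contained proof. We write the Duhamel formula in Lagrangian variables, differentiate it along
the initial tangent field, and use only the size of the resulting kernels. One argument covers every
$k$, every subcritical dissipation, the plane and the torus. The bounds on the shape of the patch
are independent of the Prandtl number in all cases, including that of the Laplacian on the plane.
The infinite Prandtl number limit on the torus follows, with a rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

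Let $\DD$ be $\RR^2$ or $\TT^2=\RR^2/\mathbb{Z}^2$. We are concerned with the
Boussinesq--Navier--Stokes system without thermal diffusion,
\begin{equation}\label{eq:B}
(\mathrm{B}_\alpha)\quad\left\{
\begin{aligned}
 &\partial_t\theta+u\cdot\nabla\theta=0,\qquad (t,x)\in\RR_+\times\DD,\\
 &\eps(\partial_tu+u\cdot\nabla u)+Lu+\nabla\Pi=\theta e_2,\\
 &\dv u=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $\Pi$ and the temperature $\theta$. The parameter
$\eps\in(0,1]$ is the inverse of the Prandtl number, and $L=(-\Delta)^\alpha$ with $\alpha$ in the
subcritical range $(\frac12,1]$. For $\alpha=1$, smooth solutions are global by the work of Chae
\cite{Chae} and of Hou and Li \cite{HL}. Hmidi, Keraani and Rousset \cite{HKR} reached the critical
exponent $\alpha=\frac12$.

The temperature is carried by the flow $X_t=X(t,\cdot)$, defined by
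\[
 \partial_tX(t,a)=u(t,X(t,a)),\qquad X(0,a)=a .
\]
A temperature that starts as a patch on a domain $D_0$ thus remains a patch on $D(t)=X_t(D_0)$, and
one asks whether $\partial D(t)$ stays as smooth as $\partial D_0$. The model for this question is
the vortex patch problem, settled by Chemin \cite{Chemin} and by Bertozzi and Constantin \cite{BC}.
For $(\mathrm B_1)$, persistence was proved in $C^{1+\gamma}$ by Danchin and Zhang \cite{DZ}, in
$W^{2,\infty}$ and $C^{2+\gamma}$ by Gancedo and Garc\'ia-Ju\'arez \cite{GG}, and in all the classes
$C^{k+\gamma}$ by Chae, Miao and Xue \cite{CMX}. For $\frac12<\alpha<1$, Khor and Xu \cite{KX}
propagated regularity up to $C^{2\alpha}$. Lazar, Xue and Yang \cite{LXY} then treated all $k$ and
all $\alpha\in(\frac12,1]$, with control of the dependence on $\eps$. Their proof, like that of
\cite{CMX}, rests on a paradifferential calculus in striated Besov spaces of arbitrary order, and we
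know of no other proof of their theorem. Miao and Yang \cite{MY} have recently carried that approach
to three dimensions.

Setting $\eps=0$ in \eqref{eq:B} gives the Stokes-transport system
\begin{equation}\label{eq:ST}
 (\mathrm{ST}_\alpha)\qquad \partial_t\theta+u\cdot\nabla\theta=0,\quad Lu+\nabla\Pi=\theta e_2,
 \quad \dv u=0,\quad\theta|_{t=0}=\theta_0 .
\end{equation}
Its patches were studied for $\alpha=1$ by Grayer II \cite{Gr}, and the passage from \eqref{eq:B} to
\eqref{eq:ST} on the torus was justified in \cite{LXY}.

Our purpose is to prove the theorems of \cite{LXY} by elementary means. Fix
\[
 k\ge1,\qquad 0<\gamma\le2\alpha-1,\quad\gamma<1,\qquad \mu:=\gamma+2-2\alpha\in(0,1],
 \qquad \tfrac{2}{2\alpha-1}<p<\infty .
\]
Let $D_0\subset\DD$ be a bounded simply connected domain with
\begin{equation}\label{eq:H1}
 D_0=\{\varphi_0>0\},\quad \partial D_0=\{\varphi_0=0\},\quad \varphi_0\in C^{k+\gamma}(\DD),
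 \quad\nabla\varphi_0\ne0\ \text{ on }\partial D_0 .
\end{equation}
Put $W_0=\nabla^\perp\varphi_0$ and $Z=W_0\cdot\nabla$. The field $W_0$ is divergence-free and
tangent to $\partial D_0$. We parametrize $\partial D_0$ by a periodic solution of $z_0'=W_0(z_0)$,
and $\partial D(t)$ by $z(t,\sigma)=X_t(z_0(\sigma))$. The data are assumed to satisfy
\begin{gather}
 \theta_0=\bar\theta_0\mathbf 1_{D_0},\qquad
 \bar\theta_0\in C^{k-2,\mu}(\overline{D_0})\ \text{ if }k\ge2,\qquad
 \bar\theta_0\in L^\infty(D_0)\ \text{ if }k=1,\label{eq:H2}\\
 u_0\in H^1\cap\dot W^{1,p},\qquad\dv u_0=0,\qquad Z^ju_0\in W^{1,p}\quad(1\le j\le k-1).
 \label{eq:H3}
\end{gather}
By a \emph{weak solution} on $[0,T]$ we mean a distributional solution with $u\in L^\infty_T(H^1)$
and $\theta\in L^\infty_T(L^2\cap L^\infty)$. Set $M_\eps=\log(e/\eps)$ if $\alpha=1$ and
$\DD=\RR^2$, and $M_\eps=1$ otherwise.

\begin{theorem}\label{thm:main}
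Let $\eps\in(0,1]$, $\alpha\in(\frac12,1]$, and assume \eqref{eq:H1}--\eqref{eq:H3}. Then
$(\mathrm B_\alpha)$ has a unique global weak solution. For every $T>0$ it satisfies
$\nabla u\in L^1_T(L^\infty)$ and
\begin{equation}\label{eq:patch}
 \theta(t,x)=\bar\theta_0(X_t^{-1}(x))\mathbf 1_{D(t)}(x),\qquad
 \partial D(t)\in L^\infty([0,T],C^{k+\gamma}).
\end{equation}
More precisely, for $0\le t\le T$ and $a\in\DD$,
\begin{equation}\label{eq:main}
 \|\partial_\sigma z(t,\cdot)\|_{C^{k-1+\gamma}}+\|\nabla X_t^{\pm1}\|_{L^\infty}\le C,
 \qquad |X_t(a)-a|\le CM_\eps ,
\end{equation}
where $C$ is independent of $\eps$.
\end{theorem}

\begin{remark}
For $k\ge2$ this contains \cite[Theorem 1.1]{LXY}. Indeed $C^{k-2,\mu}=C^{k+\gamma-2\alpha}$ when
$\gamma<2\alpha-1$, which is the hypothesis made there. At the endpoint $\gamma=2\alpha-1$ we ask
for $C^{k-2,1}$ instead of $C^{k-1+\tilde\gamma}$ with $\tilde\gamma>0$. The case $\alpha=1$,
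$\DD=\RR^2$ is excluded from the uniform statement of \cite{LXY}. By \eqref{eq:main}, in that case
only the bound on the position of the patch depends on $\eps$.
\end{remark}

\begin{remark}
The value $p=\infty$ in \eqref{eq:H3} reduces to finite $p$. This is clear on $\TT^2$. On $\RR^2$,
take a bounded neighbourhood $\mathcal O$ of $\overline{D_0}$ and a smooth function $\chi$ equal to
$1$ near $[0,\infty)$ and to $0$ near $\varphi_0(\partial\mathcal O)$. Replace $W_0$ by
$\mathbf 1_{\mathcal O}\chi(\varphi_0)W_0$. This field is still divergence-free, of class
$C^{k-1+\gamma}$ and tangent to $\partial D_0$, which is all that we use. Since $Z\varphi_0=0$, the
function $Z^ju_0$ is just multiplied by the compactly supported factor
$\mathbf 1_{\mathcal O}\chi(\varphi_0)^j$.
\end{remark}

The second result is \cite[Theorem 1.2]{LXY}, with a rate of convergence added.

\begin{theorem}\label{thm:limit}
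Let $\DD=\TT^2$, and assume \eqref{eq:H1}, \eqref{eq:H2} and $\int\theta_0=0$. Let $u_0^\eps$ satisfy
\eqref{eq:H3} with norms bounded independently of $\eps$, and suppose that
$U^\eps:=\int u_0^\eps\to U$ as $\eps\to0$. Then $(\mathrm{ST}_\alpha)$ has a unique global weak
solution $(u,\theta)$ with $\int u(t)=U$. It satisfies \eqref{eq:patch}, and the solutions
$(u^\eps,\theta^\eps)$ of Theorem \ref{thm:main} obey
\[
 \|u^\eps-u\|_{L^1_T(L^2)}+\|\theta^\eps-\theta\|_{L^\infty_T(\dot H^{-1})}
 \le C\big(\eps+|U^\eps-U|\big).
\]
\end{theorem}

Let us describe the proof. Since $\partial_\sigma^jz=(Z^jX)\circ z_0$, the problem is to estimate
$Z^jX$. In Lagrangian variables, Duhamel's formula expresses $\nabla u\circ X$ through kernels of the
form $\nabla^lG_\tau(X(t,a)-X(s,b))$, where $G_\tau$ is the Oseen kernel and $\tau=(t-s)/\eps$. When
$Z$ acts on both labels $a$ and $b$, it puts one more derivative on $G_\tau$ and produces a factor
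$ZX(t,a)-ZX(s,b)$. This factor is at most a constant times
\[
 \tau^{1/(2\alpha)}+|X(t,a)-X(s,b)|,
\]
because diffusion is faster than transport at small scales when $2\alpha>1$. That is exactly what
the extra derivative costs. Hence \emph{tangential derivatives of any order leave the size of the
kernel unchanged}. As $\nabla G_\tau$ is absolutely integrable in space and locally in time, no
cancellation is needed. The induction on the order closes in $L^\infty$, and the H\"older exponent is
read off at the end from one integral. We need no Besov space, no commutator with $L$, and no
smoothing estimate for transport-diffusion equations.

Several ingredients come from earlier work. Iterating a tangential vector field is Chemin's idea
\cite{Chemin}. Moving such a field through an integral operator, at the price of a difference in the
kernel, goes back to \cite{BC}; see Radu \cite{Radu} for higher orders and Hernandez \cite{Her} for a
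Lagrangian version. Heat kernel representations were applied to temperature patches in \cite{GG}, and
Duhamel's formula was used in Lagrangian variables by Constantin \cite{Con} to prove uniqueness. The
unknown $\Gamma$ of Section \ref{sec:lip} was introduced in \cite{HKR}, and its usefulness for
estimates uniform in $\eps$ was observed in \cite{LXY}. We use it only for one $L^p$ bound. What we
add is the space-time kernel bound \eqref{eq:key} and the induction built on it.

Section \ref{sec:pre} contains four short lemmas. In Section \ref{sec:lip} we regularize the system
and bound the Lipschitz norm of the velocity. Theorem \ref{thm:main} is proved in Section
\ref{sec:main}, and Theorem \ref{thm:limit} in Section \ref{sec:limit}.

\medskip
\textbf{Notation.} We fix $T>0$ and write $\|\cdot\|_q=\|\cdot\|_{L^q(\DD)}$ and $q'=q/(q-1)$. On the
torus, $|x-y|$ is the geodesic distance. The gradient of a vector field is its Jacobian matrix, so
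that $u\cdot\nabla u=(\nabla u)u$. Constants $C$ depend on $T,\alpha,k,\gamma,p,D_0$ and on bounds
for the norms in \eqref{eq:H1}--\eqref{eq:H3}. They depend on $\eps$, or on the parameter $\delta$
introduced below, only when a subscript says so. We put $\beta=\frac1{\alpha p}$. The assumption on
$p$ then reads
\begin{equation}\label{eq:beta}
 \beta+\tfrac1{2\alpha}<1,\qquad\text{and in particular}\quad 2\beta<1,\quad p>2 .
\end{equation}

\section{Some conventions and lemmas}\label{sec:pre}

\subsection{The Oseen kernel}
On $\TT^2$, the mean of $u$ is $U(t)=\int u_0+\eps^{-1}t(\int\theta_0)e_2$. We pass to the frame
moving with velocity $U(t)$. This translates the patch, gives $u$ mean zero, and subtracts from the
force $\theta e_2$ its mean. Accordingly, we assume until the end of Section \ref{sec:main} that
velocities on $\TT^2$ have mean zero. We let $\PP$ be the Leray projector, composed on $\TT^2$ with
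the removal of the mean. On both domains the momentum equation is then
$\eps\partial_tu+Lu=\PP(\theta e_2-\eps u\cdot\nabla u)$.

We shall use the Calder\'on--Zygmund inequality $\|\nabla u\|_p\le C\|\curl u\|_p$ for
divergence-free $u$, and Morrey's inequality $|u(x)-u(y)|\le C\|\nabla u\|_p|x-y|^{1-2/p}$. We also
recall that $e^{-\tau L}$ is convolution with a probability density. It is therefore a contraction on
every $L^q$, and $\int|f|^{p-2}f\,Lf\ge0$ for $f\in W^{2,p}$ (see also \cite{CC}). Let $G_\tau$ be
the kernel of $e^{-\tau L}\PP$.

\begin{lemma}\label{lem:G}
For all $l\ge0$ and $\tau>0$,
\begin{equation}\label{eq:G}
 |\nabla^lG_\tau(x)|\le C_l\big(\tau^{\frac1{2\alpha}}+|x|\big)^{-2-l}.
\end{equation}
Hence $\|\nabla^lG_\tau\|_{q'}\le C\tau^{-\frac1{2\alpha}(l+\frac2q)}$ whenever $1\le q\le\infty$ and
$l+\frac2q>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:G}]
Let $r=\tau^{1/(2\alpha)}$. The derivatives of order $i$ of the symbol
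$e^{-\tau|\xi|^{2\alpha}}(I-\xi\otimes\xi/|\xi|^2)$ are $O(|\xi|^{-i}(1+r|\xi|)^{-l-3})$. Split the
symbol smoothly into pieces supported where $|\xi|\sim2^j$. Integration by parts shows that the
$j$-th piece contributes to $|\nabla^lG_\tau(x)|$ at most
\[
 C2^{j(2+l)}(1+2^jr)^{-l-3}(1+2^j|x|)^{-l-3}\le C2^{j(2+l)}\big(1+2^j(r+|x|)\big)^{-l-3}.
\]
Summation over $j\in\mathbb Z$ gives \eqref{eq:G} on $\RR^2$. On $\TT^2$ the zero mode is absent, so
only $j\ge0$ occurs. For these $j$ the bound survives periodization, and we sum in the same way.
\end{proof}

\subsection{Auxiliary lemmas}
The first is a standard singular Gr\"onwall inequality.

\begin{lemma}\label{lem:Gr}
Let $\kappa,\kappa'\ge0$ with $\kappa+\kappa'<1$. If $y\ge0$ is bounded and
$y(t)\le c+C_0\int_0^t(t-s)^{-\kappa}s^{-\kappa'}y(s)\dd s$ on $(0,T]$, then $y\le C_1c$, where $C_1$
depends only on $C_0,\kappa,\kappa',T$.
\end{lemma}

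\begin{proof}[Proof of Lemma \ref{lem:Gr}]
Choose $q<\infty$ with $q'(\kappa+\kappa')<1$. By H\"older's inequality,
$y(t)^q\le Cc^q+C\int_0^ty^q$, and the usual Gr\"onwall lemma applies.
\end{proof}

The next lemma compares two transported temperatures.

\begin{lemma}\label{lem:tr}
Let $u_1,u_2\in L^\infty_T(L^2)$ be divergence-free. Suppose that $u_1$ is bounded with
$\nabla u_1\in L^1_T(L^\infty)$, and let $X_t$ be its flow. Let $\theta_1(t)=\theta_0\circ X_t^{-1}$,
and let $\theta_2$ be a bounded weak solution of $\partial_t\theta_2+\dv(u_2\theta_2)=0$ with datum
$\theta_0$. Then
\[
 \|(\theta_1-\theta_2)(t)\|_{\dot H^{-1}}\le e^{\int_0^t\|\nabla u_1\|_\infty}
 \|\theta_2\|_{L^\infty_T(L^\infty)}\int_0^t\|u_1-u_2\|_2\dd s .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tr}]
For $\psi\in C_c^\infty(\DD)$ put $\Psi(s)=\psi\circ X_t\circ X_s^{-1}$, $0\le s\le t$. This function
is Lipschitz in $(s,x)$, has compact support, and solves $\partial_s\Psi+u_1\cdot\nabla\Psi=0$.
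Testing the equation of $\theta_2$ with it gives
\[
 \int(\theta_2-\theta_1)(t)\,\psi\dd x=\int_0^t\!\!\int\theta_2\,(u_2-u_1)\cdot\nabla\Psi\dd x\dd s .
\]
It remains to note that $\|\nabla\Psi(s)\|_2\le e^{\int_0^t\|\nabla u_1\|_\infty}\|\nabla\psi\|_2$.
\end{proof}

The last lemma contains all that we need to know about the data. Since $\dv W_0=0$, the transpose of
$Z$ is $-Z$, and this defines $Z$ on nonsmooth functions. Part (ii) plays the role of
\cite[Lemma 2.6]{CMX}.

\begin{lemma}\label{lem:data}
Let $0\le j\le k-1$.

\emph{(i)} There are bounded matrices $c_{ij}$, depending only on $W_0$, such that for $f\in C^k$
\begin{equation}\label{eq:comm}
 \nabla Z^jf=Z^j\nabla f+\sum_{i<j}(Z^i\nabla f)\,c_{ij}.
\end{equation}
Moreover $\|Z^j\nabla u_0\|_p\le C$.

\emph{(ii)} For all $\psi\in C^1$ and $0<\lambda\le1$,
\begin{equation}\label{eq:theta}
 |\langle Z^j\theta_0,\psi\rangle|\le C\lambda^{\mu-1}\int_{D_0}\big(|\psi|+\lambda|\nabla\psi|\big).
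\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:data}]
(i) Iterating $\nabla Zf=Z\nabla f+(\nabla f)\nabla W_0$ gives \eqref{eq:comm}, where $c_{ij}$ is a
polynomial in the derivatives of $W_0$ of order at most $j$. For $f=u_0$ the iteration is valid in
the sense of distributions, because $Z^iu_0\in W^{1,p}$ for $0\le i\le k-1$. The $L^p$ bound follows
by induction on $j$.

(ii) As $W_0$ is tangent to $\partial D_0$, the divergence theorem gives
$Z^j\theta_0=(Z^j\bar\theta_0)\mathbf 1_{D_0}\in L^\infty$ for $j\le k-2$. This settles those values
of $j$, and the case $j=0$ is trivial. Let $j=k-1\ge1$. Extend
$g=Z^{k-2}\bar\theta_0\in C^{0,\mu}(\overline{D_0})$ to an element of $C^{0,\mu}(\DD)$ and mollify it
at scale $\lambda$. The result $g_\lambda$ satisfies $|g-g_\lambda|\le C\lambda^\mu$ and
$|\nabla g_\lambda|\le C\lambda^{\mu-1}$. By the divergence theorem again,
\[
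 \langle Z^{k-1}\theta_0,\psi\rangle=-\int_{D_0}g\,Z\psi
 =\int_{D_0}(Zg_\lambda)\,\psi-\int_{D_0}(g-g_\lambda)\,Z\psi ,
\]
which gives \eqref{eq:theta}.
\end{proof}

\section{The Lipschitz estimate of the velocity}\label{sec:lip}

For $0\le\delta\le1$ let $J_\delta=e^{-\delta L}$, and consider
\begin{equation}\label{eq:reg}
 \eps\partial_tu+Lu=\PP(J_\delta\theta\,e_2-\eps u\cdot\nabla u),\qquad
 \partial_t\theta+u\cdot\nabla\theta=0,\qquad (u,\theta)|_{t=0}=(J_\delta u_0,\theta_0).
\end{equation}
For $\delta=0$ this is $(\mathrm B_\alpha)$. The right side of the first equation lies in
$L^\infty_T(H^{-1})$ for any weak solution, so with $\tau=(t-s)/\eps$ we have
\begin{equation}\label{eq:Duh}
 u(t)=G_{\delta+t/\eps}*u_0+\frac1\eps\int_0^tG_{\delta+\tau}*\theta(s)e_2\dd s
 -\int_0^tG_\tau*(u\cdot\nabla u)(s)\dd s .
\end{equation}
When $\delta>0$ the velocity is smooth. Yet the data enter \eqref{eq:Duh} unmollified, so their
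tangential regularity is untouched, and replacing $\tau$ by $\delta+\tau$ only improves \eqref{eq:G}.

\begin{proposition}\label{prop:lip}
For $0<\delta\le1$, system \eqref{eq:reg} has a solution with $u\in C([0,T],H^{k+3})$ and
$\theta(t)=\theta_0\circ X_t^{-1}$. For $0<t\le T$,
\begin{equation}\label{eq:lip}
 \|\nabla u(t)\|_p\le C,\quad\|u(t)\|_\infty\le CM_\eps\le C\eps^{-1/2},\quad
 \|\nabla u(t)\|_\infty\le Ct^{-\beta},\quad\|u(t)\|_{H^1}\le C_\eps .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
\textbf{Step 1: local existence.} Given a divergence-free $u\in C([0,T_0],H^{k+3})$, let
$\theta(t)=\theta_0\circ X_t^{-1}$. Every $L^q$ norm of $\theta$ is conserved. The operator
$J_\delta$ maps $L^2$ and $\dot H^{-1}$ into $H^{k+3}$, and for every integer $m\ge1$ the product
inequality in $H^m\cap L^\infty$ gives
\begin{equation}\label{eq:Hm}
 \|G_\tau*\dv(u\otimes u)\|_{H^m}\le C\tau^{-\frac1{2\alpha}}\|u\otimes u\|_{H^m}
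 \le C\tau^{-\frac1{2\alpha}}\|u\|_\infty\|u\|_{H^m}.
\end{equation}
Together with Lemma \ref{lem:tr}, these facts show that the right side of \eqref{eq:Duh} is a
contraction on a ball of $C([0,T_0],H^{k+3})$ when $T_0$ is small. By \eqref{eq:Hm} and Lemma
\ref{lem:Gr}, the solution continues as long as $\|u\|_\infty$ stays bounded. It is therefore enough
to prove \eqref{eq:lip} on the interval of existence.

\textbf{Step 2: the $L^p$ bound.} Let $\omega=\curl u$, $D_t=\partial_t+u\cdot\nabla$, and
\[
 \Theta=\partial_1L^{-1}J_\delta\theta=K*\theta,\qquad
 K=\int_\delta^\infty\curl(G_\tau e_2)\dd\tau .
\]
The kernel $K$ is smooth, and \eqref{eq:G} gives $|\nabla^lK(x)|\le C|x|^{2\alpha-3-l}$ for $l=0,1$.
The vorticity equation is $\eps D_t\omega+L\omega=L\Theta$, so $\Gamma=\omega-\Theta$ solves
\begin{equation}\label{eq:Gamma}
 D_t\Gamma+\eps^{-1}L\Gamma=-D_t\Theta,\qquad
 D_t\Theta(x)=\int\big(u(x)-u(y)\big)\cdot\nabla K(x-y)\,\theta(y)\dd y .
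\end{equation}
By Morrey's inequality,
\[
 |\Theta|\le C|\cdot|^{2\alpha-3}*|\theta|,\qquad
 |D_t\Theta|\le C\|\nabla u\|_p\;|\cdot|^{2\alpha-3-\frac2p}*|\theta| .
\]
Both exponents lie in $(-2,-1]$ by \eqref{eq:beta}, so both kernels belong to $L^1+L^p$. Since
$\theta$ is bounded in $L^1\cap L^p$, we obtain
\begin{equation}\label{eq:DTheta}
 \|\Theta\|_p\le C,\qquad \|D_t\Theta\|_p\le C\|\nabla u\|_p\le C(1+\|\Gamma\|_p).
\end{equation}
Multiply \eqref{eq:Gamma} by $|\Gamma|^{p-2}\Gamma$, integrate, and drop the nonnegative dissipation
term. This gives $\frac{\mathrm d}{\mathrm dt}\|\Gamma\|_p\le C(1+\|\Gamma\|_p)$. Hence
$\|\Gamma\|_p+\|\nabla u\|_p\le C$.

\textbf{Step 3: the other bounds.} On $\TT^2$, Morrey's inequality now gives $\|u\|_\infty\le C$. On
$\RR^2$, we use \eqref{eq:Duh} with $\|G_\tau\|_{p'}\le C\tau^{-\beta}$ and
$\|G_\tau\|_\infty\le C\tau^{-1/\alpha}$:
\[
 \|u(t)\|_\infty\le\|u_0\|_\infty+C\int_0^{T/\eps}\min\big(\tau^{-\beta},\tau^{-\frac1\alpha}\big)
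 \dd\tau+C\int_0^t(t-s)^{-\beta}\|\nabla u(s)\|_p\|u(s)\|_\infty\dd s .
\]
The first integral is at most $CM_\eps$, so $\|u\|_\infty\le CM_\eps$ by Lemma \ref{lem:Gr}. Next we
take the gradient of \eqref{eq:Duh}, letting it fall on $u_0$ in the first term and on the kernel in
the other two. We find
\[
 \|\nabla u(t)\|_\infty\le Ct^{-\beta}
 +C\int_0^\infty\min\big(\tau^{-\frac1{2\alpha}},\tau^{-\frac3{2\alpha}}\big)\dd\tau
 +C\int_0^t\frac{\eps^{\frac1{2\alpha}}\|u(s)\|_\infty}{(t-s)^{\frac1{2\alpha}}}
 \|\nabla u(s)\|_\infty\dd s .
\]
The first integral is finite, and $\eps^{1/(2\alpha)}\|u\|_\infty\le C$. Lemma \ref{lem:Gr}, applied
to $t^\beta\|\nabla u(t)\|_\infty$, gives the third bound in \eqref{eq:lip}. The fourth follows from
\eqref{eq:Duh} and Lemma \ref{lem:Gr}, by using \eqref{eq:Hm} with $m=1$ and
$\|G_{\delta+\tau}*\theta e_2\|_{H^1}\le C(1+\tau^{-1/(2\alpha)})$.
\end{proof}

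\section{Persistence of the $C^{k+\gamma}$ boundary regularity}\label{sec:main}

\subsection{Tangential derivatives in Lagrangian variables}
Fix $\delta>0$ and let $(u,\theta)$ be the solution of Proposition \ref{prop:lip}. We work with the
following functions of time and of the label $a$:
\[
 v=u\circ X=\partial_tX,\qquad A=(\nabla u)\circ X,\qquad B=\nabla X .
\]
The time-independent field $Z$ acts on the label, and
\begin{equation}\label{eq:ode}
 \partial_tB=AB,\qquad B(0)=I,\qquad ZX=BW_0,\qquad Zv=ABW_0 .
\end{equation}
The functions $v,A,B$ are bounded in $C^k$, with bounds that may depend on $\delta$ and $\eps$. Thus
all the quantities estimated below are finite. By \eqref{eq:lip}, the measure-preserving maps
$X_t^{\pm1}$ have Lipschitz constants at most $C$.

\begin{proposition}\label{prop:tan}
For $0\le n\le k-1$, $0<t\le T$ and $a,a'\in\DD$,
\begin{gather}
 \|Z^nA(t)\|_\infty\le Ct^{-\beta},\label{eq:sup}\\
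 \int_0^T|Z^nA(t,a)-Z^nA(t,a')|\dd t\le C|a-a'|^\gamma .\label{eq:hol}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:tan}]
For $0\le s<t\le T$ we write $\tau=(t-s)/\eps$ and $r=\tau^{1/(2\alpha)}$. Since
$\frac12\le\frac1{2\alpha}$ and $0\le\frac{2\alpha-1-\gamma}{2\alpha}\le\frac12$, we have
\begin{equation}\label{eq:r}
 \eps^{-1/2}(t-s)^{\frac1{2\alpha}}\le r,\qquad r^{2\alpha-1-\gamma}\le C\eps^{-1/2},\qquad
 \mathrm d\tau=2\alpha\,r^{2\alpha-1}\dd r .
\end{equation}
Take the gradient of \eqref{eq:Duh} as before, and change variables by the flow. This gives
\begin{equation}\label{eq:A}
 A(t,a)=F_1+\int_0^t\big(\eps^{-1}F_2-F_3\big)\dd s,
\end{equation}
where
\begin{align*}
 F_1&=\int G_{\delta+t/\eps}\big(X(t,a)-X(0,b)\big)\,\nabla u_0(b)\dd b,\\
 F_2&=\int\nabla G_{\delta+\tau}\big(X(t,a)-X(s,b)\big)\,\theta_0(b)e_2\dd b,\\
 F_3&=\int\nabla G_\tau\big(X(t,a)-X(s,b)\big)\,(Av)(s,b)\dd b .
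\end{align*}
In all statements about $F_1$ it is understood that $s=0$.

For $n=0$, \eqref{eq:sup} is part of \eqref{eq:lip}. We fix $0\le n\le k-1$, assume \eqref{eq:sup}
at all orders below $n$, and prove \eqref{eq:sup} and \eqref{eq:hol} at order $n$. Put
\[
 E(t)=\|Z^nA(t)\|_\infty,\qquad N(t)=1+\int_0^tE(s)\dd s,\qquad
 N_j=\begin{cases}1,& j<n,\\ N(t),& j=n.\end{cases}
\]
Note that $N_0\le C$ in all cases.

\textbf{Step 1: bounds on the flow.} By \eqref{eq:ode},
\begin{equation}\label{eq:ZB}
 \partial_tZ^jB=\sum_{i=0}^j\binom ji Z^iA\;Z^{j-i}B .
\end{equation}
Gr\"onwall's lemma, applied for $j=0,\dots,n$ in turn, gives $\|Z^jB(s)\|_\infty\le CN_j$ for
$s\le t$. Using \eqref{eq:comm} and $Z^jv=Z^{j-1}(ABW_0)$, we deduce that for $0<s\le t$
\begin{equation}\label{eq:flow}
 \|\nabla Z^jX(s)\|_\infty\le CN_j\quad(0\le j\le n),\qquad
 \|Z^jv(s)\|_\infty\le Cs^{-\beta}\quad(1\le j\le n).
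\end{equation}
The second bound involves only derivatives of $A$ and $B$ of order less than $n$.

\textbf{Step 2: the kernels keep their size.} Set
\[
 Y_j=Z^jX(t,a)-Z^jX(s,b),\qquad\rho=r+|Y_0|,\qquad\ZZ=Z_a+Z_b,
\]
so that $\ZZ Y_j=Y_{j+1}$. By \eqref{eq:lip} and \eqref{eq:r},
\[
 |a-b|\le C|X(t,a)-X(t,b)|\le C|Y_0|+C\eps^{-1/2}(t-s)\le C\rho .
\]
By \eqref{eq:beta}, $\int_s^t\zeta^{-\beta}\dd\zeta\le C(t-s)^{1-\beta}\le Cr$. Therefore
\eqref{eq:flow} gives, for $1\le j\le n$,
\begin{equation}\label{eq:Y}
 |Y_j|\le\|\nabla Z^jX(t)\|_\infty|a-b|+\int_s^t\|Z^jv(\zeta)\|_\infty\dd\zeta\le CN_j\,\rho .
\end{equation}
Let $\KK(a,b)=\nabla^lG_{\tau'}(Y_0)$, with $l\in\{0,1\}$ and $\tau'\ge\tau$, be one of the three
kernels above. We claim that
\begin{equation}\label{eq:key}
 |\nabla_a^i\nabla_b^{i'}\ZZ^m\KK|\le CN_m\,\rho^{-2-l-i-i'}
 \qquad\big(0\le m\le n,\quad i,i'\in\{0,1\}\big).
\end{equation}
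Indeed, by the chain rule $\ZZ^m\KK$ is a linear combination of terms
\[
 \nabla^{l+\nu}G_{\tau'}(Y_0)[Y_{j_1},\dots,Y_{j_\nu}],\qquad
 j_1,\dots,j_\nu\ge1,\quad j_1+\dots+j_\nu=m .
\]
The index $n$ can occur only if $m=n$ and $\nu=1$. By \eqref{eq:G} and \eqref{eq:Y}, each term is
thus at most $CN_m\rho^{-2-l-\nu}\rho^\nu$. A derivative in $a$ or $b$ either falls on $G_{\tau'}$,
or replaces a factor $Y_j$ by its gradient, which is at most $CN_j$. In both cases the bound is
multiplied by $C\rho^{-1}$. As $\nabla_a\nabla_bY_j=0$, no second derivative of $Y_j$ appears. This
proves \eqref{eq:key}.

\textbf{Step 3: the three integrals.} Expand $Z_a^n=(\ZZ-Z_b)^n$ and transpose $-Z_b$. For each of
the densities $f=\nabla u_0$, $\theta_0e_2$, $Av$, this gives
\begin{equation}\label{eq:Leib}
 Z_a^n\int\KK(a,b)f(b)\dd b=\sum_{m=0}^n\binom nm\big\langle Z^{n-m}f,\ \ZZ^m\KK(a,\cdot)\big\rangle .
\end{equation}
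The decay in \eqref{eq:key} justifies the integrations by parts on $\RR^2$. Since $X_s$ preserves
measure,
\[
 \|\rho^{-2}\|_{L^{p'}_b}\le Cr^{-\frac2p},\qquad\int\rho^{-3}\dd b\le Cr^{-1},\qquad
 \int_{D_0}\rho^{-3}\dd b\le C\min(r^{-1},r^{-3}).
\]
We insert \eqref{eq:key} in \eqref{eq:Leib} and obtain, for $i=0,1$,
\begin{align}
 \|\nabla_a^iZ^nF_1\|_\infty&\le Cr^{-i}\,N(t)\,r^{-\frac2p},\label{eq:F1}\\
 \|\nabla_a^iZ^nF_2\|_\infty&\le Cr^{-i}\,N(t)\min(r^{\gamma-2\alpha},r^{-3}),\label{eq:F2}\\
 \|\nabla_a^iZ^nF_3\|_\infty&\le Cr^{-i}\,\eps^{-1/2}r^{-1}\big(E(s)+N(t)s^{-2\beta}\big).
 \label{eq:F3}
\end{align}
For \eqref{eq:F1} we used H\"older's inequality and Lemma \ref{lem:data}(i). For \eqref{eq:F2} we
used \eqref{eq:theta} with $\lambda=\min(r,1)\le\rho$, together with $\mu-2=\gamma-2\alpha$. For
\eqref{eq:F3}, Leibniz' rule, \eqref{eq:flow} and $\|v\|_\infty\le C\eps^{-1/2}$ give
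\[
 \|Z^j(Av)(s)\|_\infty\le C\eps^{-1/2}\|Z^jA(s)\|_\infty+Cs^{-2\beta}\qquad(0\le j\le n).
\]
Here $E(s)$ occurs only for $j=n$, that is, in the term $m=0$ of \eqref{eq:Leib}, where $N_m\le C$.

\textbf{Step 4: proof of \eqref{eq:sup}.} The bounds \eqref{eq:F2} and \eqref{eq:F3} with $i=0$ are
integrable in $s$, and so are those of lower order. We may therefore apply $Z^n$ under the integral
in \eqref{eq:A}. By \eqref{eq:r},
\begin{align*}
 E(t)\le{}&CN(t)\,t^{-\beta}+CN(t)\int_0^\infty\min(r^{\gamma-1},r^{2\alpha-4})\dd r\\
 &+C\int_0^t(t-s)^{-\frac1{2\alpha}}\big(E(s)+N(t)s^{-2\beta}\big)\dd s .
\end{align*}
The integral in $r$ is finite. By \eqref{eq:beta},
$\int_0^t(t-s)^{-1/(2\alpha)}s^{-2\beta}\dd s=Ct^{1-1/(2\alpha)-2\beta}\le Ct^{-\beta}$. Recalling
the definition of $N$, we see that the bounded function $y(t)=t^\beta E(t)$ satisfies
\[
 y(t)\le C+C\int_0^t(t-s)^{-\frac1{2\alpha}}s^{-\beta}y(s)\dd s .
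\]
Lemma \ref{lem:Gr} gives \eqref{eq:sup}. In particular $N\le C$.

\textbf{Step 5: proof of \eqref{eq:hol}.} Let $h=|a-a'|$. If $\|f\|_\infty\le c$ and
$\|\nabla f\|_\infty\le c/r$, then $|f(a)-f(a')|\le2c\min(1,h/r)\le 2c(h/r)^\gamma$. We apply this to
\eqref{eq:F1}--\eqref{eq:F3}. Since $\eps^{-1/2}r^{-1}\le C\eps^{-1}r^{\gamma-2\alpha}$ by
\eqref{eq:r}, we get
\[
 |Z^nA(t,a)-Z^nA(t,a')|\le Ch^\gamma t^{-\beta-\frac\gamma{2\alpha}}
 +C\int_0^ts^{-2\beta}\,r^{\gamma-2\alpha}\min\Big(1,\frac hr\Big)\frac{\mathrm ds}\eps .
\]
The first term is integrable in $t$, by \eqref{eq:beta} and $\gamma<1$. In the second we integrate
first in $t$, for fixed $s$, using $\eps^{-1}\mathrm dt=2\alpha r^{2\alpha-1}\mathrm dr$. The result
is at most
\[
 C\int_0^Ts^{-2\beta}\dd s\int_0^\infty r^{\gamma-1}\min\Big(1,\frac hr\Big)\dd r
 \le\frac{Ch^\gamma}{\gamma(1-\gamma)} .
\]
This proves \eqref{eq:hol} and completes the induction.
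\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\textbf{Step 1: the boundary for $\delta>0$.} We now know that $\|Z^jB\|_\infty\le C$ for $j\le k-1$.
Let $d(t)=\sum_{j\le k-1}|Z^jB(t,a)-Z^jB(t,a')|$. By \eqref{eq:ZB} and Proposition \ref{prop:tan},
\[
 d(t)\le C|a-a'|^\gamma+C\int_0^ts^{-\beta}d(s)\dd s ,
\]
so $Z^jB(t)$ is bounded in $C^\gamma$ for $j\le k-1$. The same is true of $Z^jW_0$. Hence
$Z^jX=Z^{j-1}(BW_0)$ is bounded in $C^\gamma$ for $1\le j\le k$. Since
$\partial_\sigma^jz=(Z^jX)\circ z_0$, this and \eqref{eq:lip} prove \eqref{eq:main} for the
regularized system, uniformly in $\delta$ and $\eps$.

\textbf{Step 2: a stability estimate.} Let $(u_1,\theta_1)$ and $(u_2,\theta_2)$ be weak solutions of
\eqref{eq:reg} with parameters $\delta_1,\delta_2\in[0,1]$. Suppose that $u_1$ satisfies
\eqref{eq:lip} and that $\theta_1$ is carried by its flow. Put $w=u_1-u_2$. Plancherel's theorem
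gives
\[
 \|(J_{\delta_1}-J_{\delta_2})f\|_2\le|\delta_1-\delta_2|^{\frac1{2\alpha}}\|\nabla f\|_2,\qquad
 \|e^{-\tau L}f\|_2\le C\tau^{-\frac1{2\alpha}}\|f\|_{\dot H^{-1}} .
\]
Young's inequality and Lemma \ref{lem:G} give
\[
 \|\nabla G_\tau*(u_1\otimes w+w\otimes u_2)\|_2
 \le C\tau^{-\frac1{2\alpha}-\beta}(\|u_1\|_p+\|u_2\|_p)\|w\|_2 .
\]
We subtract the two formulas \eqref{eq:Duh}, use $H^1\subset L^p$, and bound
$\|\theta_1-\theta_2\|_{\dot H^{-1}}$ by Lemma \ref{lem:tr}. This yields
\[
 \|w(t)\|_2\le C'|\delta_1-\delta_2|^{\frac1{2\alpha}}
 +C'\int_0^t(t-s)^{-\frac1{2\alpha}-\beta}\|w(s)\|_2\dd s ,
\]
where $C'$ depends also on $\eps$ and on the norms of $(u_2,\theta_2)$ in
$L^\infty_T(H^1\times L^\infty)$. By Lemma \ref{lem:Gr},
\begin{equation}\label{eq:stab}
 \|u_1-u_2\|_{L^\infty_T(L^2)}\le C''|\delta_1-\delta_2|^{\frac1{2\alpha}},
\end{equation}
with the same dependence for $C''$.

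\textbf{Step 3: conclusion.} Fix $\eps$. By \eqref{eq:lip} and \eqref{eq:stab}, the velocities
$u^\delta$ of Proposition \ref{prop:lip} converge in $C([0,T],L^2)$ as $\delta\to0$. They are bounded
in $L^\infty_T(W^{1,p})$, so by interpolation they converge uniformly. The limit $u$ satisfies
\eqref{eq:lip}, and the flows $X^\delta$ converge uniformly to its flow $X$. Consequently
\[
 \int\theta^\delta(t)\,\psi=\int\theta_0\;\psi\circ X^\delta_t\longrightarrow
 \int(\theta_0\circ X_t^{-1})\,\psi\qquad(\psi\in C_c^\infty),
\]
and $(u,\theta_0\circ X_t^{-1})$ is a weak solution of $(\mathrm B_\alpha)$. The bounds
\eqref{eq:main} pass to the limit by the Arzel\`a--Ascoli theorem. Finally, \eqref{eq:stab} with
$\delta_1=\delta_2=0$ and Lemma \ref{lem:tr} show that any weak solution on $[0,T]$ coincides with
this one. As $T$ is arbitrary, the theorem is proved. \qed

\section{Infinite Prandtl number limit in the torus $\TT^2$}\label{sec:limit}

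\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $V\theta=L^{-1}\PP(\theta e_2)$. The Stokes equation with $\int u=U$ reads $u=U+V\theta$, and
$\|V\theta\|_2\le C\|\theta\|_{\dot H^{-1}}$ because $2\alpha\ge1$.

Return to the regularized system. The function $\Gamma=\curl(u-J_\delta V\theta)$ has mean zero, and
$\|D_t\Theta\|_2\le C$ by \eqref{eq:DTheta} and \eqref{eq:lip}. The $L^2$ estimate for
\eqref{eq:Gamma} and Poincar\'e's inequality give
$\frac{\mathrm d}{\mathrm dt}\|\Gamma\|_2+\eps^{-1}\|\Gamma\|_2\le C$, whence
$\|\Gamma\|_{L^1_T(L^2)}\le C\eps$. We let $\delta\to0$ and go back to the fixed frame, where the
mean of $u^\eps$ is the constant $U^\eps$. This gives
\begin{equation}\label{eq:close}
 \|u^\eps-U^\eps-V\theta^\eps\|_{L^1_T(L^2)}\le C\eps .
\end{equation}
Put $y(t)=\|u^\eps-u^{\eps'}\|_{L^1_t(L^2)}$. By Lemma \ref{lem:tr} and \eqref{eq:close},
\[
 \|(\theta^\eps-\theta^{\eps'})(t)\|_{\dot H^{-1}}\le Cy(t),\qquad
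 y(t)\le C\big(\eps+\eps'+|U^\eps-U^{\eps'}|\big)+C\int_0^ty(s)\dd s .
\]
By Gr\"onwall's lemma, $(u^\eps,\theta^\eps)$ converges at the stated rate to a pair $(u,\theta)$,
and $u=U+V\theta$ by \eqref{eq:close}. Interpolation with the uniform $W^{1,p}$ bound gives
$u^\eps\to u$ in $L^1_T(L^\infty)$. The limit is bounded and satisfies
$\|\nabla u(t)\|_\infty\le Ct^{-\beta}$, so the flows converge uniformly. As in Step 3 above,
$\theta(t)=\theta_0\circ X_t^{-1}$ and \eqref{eq:main} holds in the limit. Thus $(u,\theta)$ solves
$(\mathrm{ST}_\alpha)$ and satisfies \eqref{eq:patch}. If $(U+V\tilde\theta,\tilde\theta)$ is another
weak solution, Lemma \ref{lem:tr} gives
$\|(\theta-\tilde\theta)(t)\|_{\dot H^{-1}}\le C'\int_0^t\|\theta-\tilde\theta\|_{\dot H^{-1}}\dd s$,
so $\tilde\theta=\theta$.
\end{proof}

\end{document}
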